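\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\def\F{{\mathbb F}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ex}{ex}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Affine subspaces and the Erd{\H o}s box problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
This note gives an elementary proof of the bound $\ex(n, K^{(r)}_{2,\dots,2}) = \Omega(n^{r - 1/r})$ for all $r \geq 2$, which Gordeev derived from Laso{\'n}'s form of the Combinatorial Nullstellensatz.
The proof uses no polynomials, traces or randomness.
It rests on the fact that a finite affine subspace has more points than non-zero differences.
\end{abstract}

\section{Introduction}

\subsection{Tur\'an numbers of boxes}

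An \textit{$r$-uniform hypergraph} is a family of $r$-element subsets, called \textit{edges}, of a set of \textit{vertices}.
The \textit{box} $K^{(r)}_{2,\dots,2}$ is formed by $r$ disjoint pairs of vertices and the $2^r$ edges that take one vertex from each pair.
We write $\ex(n, K^{(r)}_{2,\dots,2})$ for the largest number of edges that a box-free $r$-uniform hypergraph with $n$ vertices can have.
The \textit{Erd{\H o}s box problem} asks for the order of this function.
Erd{\H o}s~\cite{erdos} proved that
\begin{equation}\label{eq:upper}
\ex(n, K^{(r)}_{2,\dots,2}) = O\left( n^{r - \frac{1}{2^{r-1}}} \right).
\end{equation}

Our subject is the lower bound
\begin{equation}\label{eq:lower}
\ex(n, K^{(r)}_{2,\dots,2}) = \Omega\left( n^{r - \frac{1}{r}} \right).
\end{equation}
It is classical for $r = 2$, and is due to Katz, Krop and Maggioni~\cite{kkm} for $r = 3$ and to Gunderson, R{\"o}dl and Sidorenko~\cite{grs} for $r = 4$.
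For $r \geq 5$ it follows from the probabilistic deletion method.
Using random multilinear maps, Conlon, Pohoata and Zakharov~\cite{cpz} obtained the exponent $r - \lceil (2^r - 1)/r \rceil^{-1}$, which agrees with~\eqref{eq:lower} for $r \leq 4$ and is larger for $r \geq 5$.
In recent preprints, Menezes reached the exponent $11/4$ for $r = 3$, matching~\eqref{eq:upper}, and the exponent $19/5$ for $r = 4$ (see~\cite{menezes3, menezes4}).

Gordeev (see Theorem 3.2 in~\cite{gordeev}) proved~\eqref{eq:lower} for all $r$ at once by a short explicit argument based on Laso{\'n}'s generalization~\cite{lason} of the Combinatorial Nullstellensatz.
We show that counting points in affine subspaces is enough.

\subsection{Affine subspaces}

Let $q$ be a prime power, and view the field $\F_{q^r}$ as an $r$-dimensional vector space over $\F_q$.
An \textit{affine subspace} is a translate $A = v + V$ of a linear subspace $V$, and its \textit{dimension} is that of $V$.
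Equivalently, it is a non-empty set defined by linear equations over $\F_q$, not necessarily homogeneous.
The set $A - A$ of differences of elements of $A$ equals $V$, so
\begin{equation}\label{eq:size}
|A - A| = |A| = q^{\dim A}.
\end{equation}
This and the existence of finite fields are all that we will need.

\section{The dimension count}

For subsets $X_1, \dots, X_k$ of $\F_{q^r}$ put
\[
X_1 \cdots X_k := \{ x_1 \cdots x_k \ |\ x_1 \in X_1, \dots, x_k \in X_k \}.
\]
For $k = 0$ this set is $\{1\}$.

\begin{lemma}\label{lm:dimension}
Let $A \subseteq \F_{q^r}$ be an affine subspace with $0 \notin A$.
If $X_1 \cdots X_k \subseteq A$ for some two-element sets $X_1, \dots, X_k \subseteq \F_{q^r}$, then $\dim A \geq k$.
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k = 0$ being trivial.
Let $X_k = \{a, b\}$, and put
\[
B := \{ x \in \F_{q^r} \ |\ ax \in A \text{ and } bx \in A \}.
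\]
This set contains $X_1 \cdots X_{k-1}$ but not $0$, and it is an affine subspace because $x \mapsto ax$ and $x \mapsto bx$ are linear maps.
Hence $\dim B \geq k - 1$ by induction.

Since $a \neq b$, the map $x \mapsto ax - bx$ sends $B$ injectively into $(A - A) \setminus \{0\}$.
By~\eqref{eq:size} we get $|B| < |A|$, so $\dim A > \dim B \geq k - 1$.
\end{proof}

\section{Construction}\label{sec:construction}

Let $r \geq 2$.
Fix an affine subspace $A \subseteq \F_{q^r}$ of dimension $r - 1$ with $0 \notin A$, for instance the set of elements whose first coordinate in some basis is $1$.
Let $H_q$ be the hypergraph whose vertices are the non-zero elements of $\F_{q^r}$, and in which $r$ distinct vertices $x_1, \dots, x_r$ form an edge when
\[
x_1 \cdots x_r \in A.
\]

\begin{lemma}\label{lm:edges}
The number of edges of $H_q$ is at least
\[
\frac{q^{r-1} - (r - 1)}{r} \binom{q^r - 1}{r - 1}.
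\]
\end{lemma}
\begin{proof}
A set of $r - 1$ vertices with product $y$ is completed to an edge by every element of $y^{-1}A$ outside this set, and $|y^{-1}A| = q^{r-1}$.
Each edge arises in this way $r$ times.
\end{proof}

\begin{theorem}\label{thm:main}
For every fixed $r \geq 2$,
\[
\ex(n, K^{(r)}_{2,\dots,2}) = \Omega\left( n^{r - \frac{1}{r}} \right).
\]
\end{theorem}
\begin{proof}
A box in $H_q$ with pairs $X_1, \dots, X_r$ would give $X_1 \cdots X_r \subseteq A$.
As $\dim A = r - 1$, Lemma~\ref{lm:dimension} shows that $H_q$ is box-free.

Given a large $n$, let $q$ be the power of two with $n^{1/r}/2 < q \leq n^{1/r}$.
Then $H_q$ has fewer than $n$ vertices and, by Lemma~\ref{lm:edges}, it has $\Omega(q^{r^2 - 1}) = \Omega(n^{r - 1/r})$ edges.
It remains to add isolated vertices.
\end{proof}

\section{Concluding remarks}

The contribution of this note is the proof of box-freeness; the hypergraph itself is essentially known.
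For a prime $p$, Gordeev~\cite{gordeev} takes the zeros in $(\F_{p^r} \setminus \{0\})^r$ of
\[
x_1 \cdots x_r + \sum_{i = 1}^r \prod_{j = 1}^{r - 1} x_{i + j}^{p^r - p^j},
\]
with indices modulo $r$.
After the substitution $y_i = x_i^{-p^{i-1}}$ these become the solutions of $\Tr(y_1 \cdots y_r) = -1$, so his hypergraph is an $r$-partite version of $H_p$.
He excludes boxes by Laso{\'n}'s theorem, which in this case amounts to taking an alternating sum over the $2^r$ corners.
Even in that form, his argument requires the special polynomial, the Frobenius identity that turns it into a trace, and the sizes of the fibres of the trace.
All of these are absent from the proof above, where boxes are excluded by the single injection $x \mapsto ax - bx$.

For $r = 2$ the set $A$ is the Sidon set of Bose~\cite{bose}.
For $r = 3$, Gordeev points out that his construction resembles that of~\cite{kkm}.
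He also reports that the latter extends to all $r$ with a much longer proof than his own, crediting Pohoata and Proposition 11.2 in~\cite{yang}; we know that extension only from his account.
Hypergraphs given by a non-zero level set of a multilinear form, and the affine structure of their boxes, are central to~\cite{cpz}.
The passage from $A$ to $B$ in Lemma~\ref{lm:dimension} is the multiplicative form of intersecting a set with its translate.
This step is familiar from Szemer{\'e}di's cube lemma, and Cilleruelo~\cite{cilleruelo} used it to verify a construction with no three-dimensional Hilbert cube.

Working with one vertex set in place of $r$ parts also improves the constant.
By the prime number theorem, $q$ may be taken to be a prime with $q \leq n^{1/r}$ and $q \sim n^{1/r}$.
Lemma~\ref{lm:edges} then gives
\[
\ex(n, K^{(r)}_{2,\dots,2}) \geq \left( \frac{1}{r!} - o(1) \right) n^{r - \frac{1}{r}},
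\]
whereas the $r$-partite hypergraph of~\cite{gordeev} gives the smaller constant $r^{-r + 1/r}$.

\end{document}
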